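\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Br}{Br}
\newcommand{\ep}{\varepsilon}

\title{A simpler proof of the negative solutions to the\\
three-dimensional monomial Noether problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamasaki determined, for eight finite subgroups of $GL(3,\mathbb Z)$, which
monomial actions have a rational fixed field, and showed that the other fixed
fields are not retract rational. We reprove the whole classification without
Galois lattices. All negative cases follow from one criterion, which comes from
unique factorization of polynomials.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic different from $2$. An action of a finite
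group $G\subset GL(n,\mathbb Z)$ on $K(x_1,\dots,x_n)$ by $K$-automorphisms is
\emph{monomial} if each $\sigma=(a_{ij})\in G$ acts by
\[
\sigma(x_i)=c_{\sigma,i}\prod_j x_j^{a_{ij}},\qquad c_{\sigma,i}\in K^\times .
\]
The monomial Noether problem asks whether the fixed field is rational over $K$.

For $n=2$ it always is \cite{Hajja}. For $n=3$ there are 73 conjugacy classes of
groups, labelled as in \cite{BBNWZ}. For eight of them the answer can be negative,
and Yamasaki \cite{Y} gave the exact conditions on the coefficients. Two of the
eight had been settled by Saltman \cite{Saltman} and Kang
\cite[Theorem 1.8]{Kang}. For the other classes see \cite{HKY}.

We prove Yamasaki's classification, which consists of Theorems
\ref{t3422}--\ref{t3331} below. The actions are written in the normal forms of
\cite{Y}, and in these theorems $F$ denotes $K(x_1,x_2,x_3)^G$. As in the journal
version of \cite{Y}, \emph{whenever $F$ is not rational, the proof shows that it is
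not retract rational}.

The negative results of \cite{Y} rest on four Galois lattices, of ranks 7, 12, 10
and 12. Each is found by enlarging a smaller lattice until $H^1$ vanishes on all
subgroups, and is then submitted to one of two tests. Hoshi and Yamasaki
\cite[Example 12.2]{HY} later reproved one case by a computer calculation with
lattices. We replace this work by the following three arguments.
\begin{itemize}
\item In a retract rational field, an element with suitable valuations is a
constant times a square times a norm (Lemma~\ref{norm}). For products of two conics
this gives a condition that is read off from the equations (Lemma~\ref{conics}). It
replaces the lattices of ranks 7 and 10.
\item For Saltman's involution, the same criterion is contradicted by counting,
modulo $4$, multiplicities at the eight fixed points (\S\ref{s3121}).
\item The 64 choices of signs for the group (3,3,3,1) are governed by three lines
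in the Fano plane (\S\ref{s3331}). The four exceptional fields are
\emph{isomorphic} to Saltman's (\S\ref{sexc}), so they need no irrationality proof
of their own.
\end{itemize}
The only results quoted without proof are the textbook facts on quaternion algebras
stated in \S\ref{scrit}.

Several ingredients are borrowed. The splitting into a norm and a square occurs,
inside a permutation lattice, in Saltman's argument as presented in \cite{Y}. Common
norms from quadratic extensions, modulo squares and norms from the compositum, were
studied by Shapiro, Tignol and Wadsworth \cite{STW}, and were applied to rationality
questions by Gille \cite{Gille}. Lemma~\ref{conics} is a form of the usual
obstruction by vertical unramified Brauer classes; see \cite{CTS}. The substitution
in \S\ref{sexc} is the classical formula for halving a point on an elliptic curve.
The elementary changes of variables in \S\S\ref{sR}--\ref{s3441} are for the most
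part Yamasaki's, sometimes shortened, and are included to make the proof complete.
We have not found the count of \S\ref{s3121} or the arguments of
\S\S\ref{s3331}--\ref{sexc} in earlier work on this problem.

\section{A criterion of irrationality}\label{scrit}

In this section $F$ is the function field of any geometrically integral
$K$-variety. It is \emph{retract rational} if it is the fraction field of a
$K$-algebra $A$ for which there are $K$-algebra homomorphisms
\[
A\xrightarrow{\ \varphi\ }B=K[T_1,\dots,T_n][1/g]\xrightarrow{\ \psi\ }A,
\qquad \psi\varphi=\mathrm{id}.
\]
Rational fields are retract rational, and the property is preserved by finite
extension of $K$. Valuations are trivial on $K$ and have value group $\mathbb Z$.

\begin{lem}[The norm test]\label{norm}
Let $L/K$ be a finite Galois extension, let $N$ be the norm from $LF=L\otimes_KF$ to
$F$, and let $d\in F^\times$. Suppose that $L$ embeds over $K$ in the residue field
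of every valuation $\nu$ of $F$ with $\nu(d)$ odd. If $F$ is retract rational, then
\[
d=\gamma s^2N(f)\qquad\text{for some }\gamma\in K^\times,\ s\in F^\times,\
f\in (LF)^\times .
\]
\end{lem}

\begin{proof}
After inverting an element of $A$ and its image in $B$, we may assume that $d$ is a
unit of $A$. Let $\pi\in K[T]$ be a prime occurring in $\varphi(d)$ with odd
exponent, and let $\kappa$ be the fraction field of $K[T]/(\pi)$. The $\pi$-adic
valuation, restricted along the injection $\varphi$, is a multiple of a valuation of
$F$ that is odd on $d$. Hence $L$ embeds in $\kappa$, and
$L\otimes\kappa\simeq\kappa^{[L:K]}$. So $\pi$ has $[L:K]$ distinct prime factors in
$L[T]$. They are conjugate, and therefore $\pi$ is a constant times the norm of one
of them.

Thus $\varphi(d)=\gamma s^2N(f)$, where $s$ and $f$ involve only primes that occur
in the unit $\varphi(d)$. So $s$ and $f$ are units of $B$ and $L\otimes B$. Now
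apply $\psi$.
\end{proof}

We use the following facts about quaternion classes over a field $k$ of
characteristic not $2$ \cite[Chapters 1, 5--7]{GS}. The conic $fu^2+gv^2=1$, and also
the conic $u^2-fv^2=g$, has class $(f,g)\in\Br(k)$. This class is zero if and only if
$g$ is a norm from $k(\sqrt f)$. By Witt's theorem, it generates the kernel of the
map from $\Br(k)$ to the Brauer group of the function field of the conic. Finally, a
valuation $\nu$ with residue field $\kappa$ of characteristic not $2$ gives a residue
homomorphism from the $2$-torsion of $\Br(k)$ to $\kappa^\times/\kappa^{\times2}$,
with
\begin{equation}\label{res}
\partial_\nu(f,g)=(-1)^{\nu(f)\nu(g)}\,\overline{f^{\nu(g)}g^{-\nu(f)}}.
\end{equation}

\begin{lem}\label{conics}
Let $F$ be the function field of a product of two conics over $K(t)$, with classes
$Q_1,Q_2$. For $P\in\mathbb P^1(K)$ put
$U_P=\langle\partial_PQ_1,\partial_PQ_2\rangle\subset K^\times/K^{\times2}$. Suppose
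that $|U_0|=|U_\infty|=4$ and that $U_P\ne1$ for some $P\neq0,\infty$. Then $F$ is
not retract rational over $K$.
\end{lem}

\begin{proof}
If $U_0\ne U_\infty$, then at least two elements of $U_0U_\infty$ lie outside
$U_0\cup U_\infty$. One of them does not generate $U_P$. Adjoining its square root to
$K$ preserves the hypotheses and makes $U_0U_\infty$ smaller. So we may assume that
$U_0=U_\infty=U$. Put $L=K(\sqrt U)$.

A valuation of $F$ that is odd on $t$ restricts on $K(t)$ to an odd multiple of
$\ord_0$ or $\ord_\infty$. Since $Q_1$ and $Q_2$ vanish over $F$, formula \eqref{res}
shows that its residue field contains $L$. If $F$ is retract rational,
Lemma~\ref{norm} gives $t/\gamma=s^2N(f)$. So the four classes $(u,t/\gamma)$,
$u\in U$, vanish over $F$. They are distinct in $\Br K(t)$, as their residues at $0$
show. By Witt's theorem, applied twice, they must be $0$, $Q_1$, $Q_2$ and $Q_1+Q_2$.
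But their residues at $P$ are trivial, a contradiction.
\end{proof}

\section{The problem $R(a,b,c)$}\label{sR}

Given $a_1,a_2,a_3\in K^\times$, also written $a,b,c$, we put throughout
\[
p_i=\frac12\Big(x_i+\frac{a_i}{x_i}\Big),\qquad
q_i=\frac12\Big(x_i-\frac{a_i}{x_i}\Big),\qquad r_i=\frac{q_i}{p_i}.
\]
Then $x_i=p_i+q_i$, and
\begin{equation}\label{charts}
p_i^2-q_i^2=a_i,\qquad r_i^2+a_ip_i^{-2}=1,\qquad r_i^{-2}-a_iq_i^{-2}=1 .
\end{equation}
The substitution $x_i\mapsto a_i/x_i$ fixes $p_i$ and negates $q_i$. If
$a_i=\alpha^2$, it also negates the coordinate $(x_i-\alpha)/(x_i+\alpha)$. The
substitution $x_i\mapsto-x_i$ negates both $p_i$ and $q_i$. Invariants of a group of
order $2^m$ generate the fixed field as soon as the whole field is obtained from them
by adjoining $m$ square roots; this is how the generating sets below are checked.

\begin{lem}\label{two}
The fixed field of $K(x_1,x_2)$ under $x_i\mapsto a_i/x_i$ $(i=1,2)$ is $K(v,z)$,
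where $v=q_2/q_1$ and $z=p_2+vp_1$.
\end{lem}

\begin{proof}
It is $K(p_1,p_2,v)$, and $z\,(p_2-vp_1)=a_2-a_1v^2$.
\end{proof}

Let $R(a,b,c)$ be the fixed field of $K(x,y,z)$ under the involution
\[
x\mapsto-x,\qquad y\mapsto a/y,\qquad z\mapsto(c-bx^2)/z .
\]
Put $t=x^2$, and write $y=u+vx$ and $z=u'+v'x$ with $u,v,u',v'$ invariant. Then
$R(a,b,c)=K(t,u,v,u',v')$, where
\begin{equation}\label{Rconics}
u^2-tv^2=a,\qquad u'^2-tv'^2=c-bt .
\end{equation}
Eliminating $t$ gives $v^2=(u^2-a)(v'^2-b)/(u'^2-c)$. So $R(a,b,c)$ is also the
function field of
\begin{equation}\label{Rdouble}
z_0^2=(z_1^2-a)(z_2^2-b)(z_3^2-c).
\end{equation}
In particular it is symmetric in $a,b,c$ and depends only on their square classes.
Using $yz$ in place of $z$ in the definition, we also get
\begin{equation}\label{Rmove}
R(a,b,c)\simeq R(a,ab,ac).
\end{equation}

\begin{lem}\label{R}
The field $R(a,b,c)$ is rational if one of $a,b,c,ab,ac,bc$ is a square in $K$.
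Otherwise it is not retract rational.
\end{lem}

\begin{proof}
For the first assertion we may assume $a=\alpha^2$, by symmetry and \eqref{Rmove}.
Dividing \eqref{Rdouble} by $(z_1+\alpha)^2$ expresses $(z_1-\alpha)/(z_1+\alpha)$ in
terms of $z_0/(z_1+\alpha)$, $z_2$, $z_3$. So these three elements generate the
field.

The conics \eqref{Rconics} have classes $(t,a)$ and $(t,c-bt)$. Hence
$U_0=\langle a,c\rangle$, $U_\infty=\langle a,b\rangle$ and
$U_{c/b}=\langle bc\rangle$, and the second assertion follows from
Lemma~\ref{conics}.
\end{proof}

\section{The group (3,4,2,2)}

Here $G\simeq C_4$ is generated by
$\sigma:x_1\mapsto x_2\mapsto x_3\mapsto x_4\mapsto x_1$, where
$x_4=c/(x_1x_2x_3)$.

\begin{thm}[Kang]\label{t3422}
$F$ is rational if and only if $-1\in K^{\times2}$, $c\in K^{\times2}$ or
$c\in-4K^{\times4}$.
\end{thm}

\begin{proof}
Put $y=x_1x_3$. Lemma~\ref{two} applies to $\sigma^2$ over $K(y)$, with $a_1=y$ and
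$a_2=c/y$, and gives the fixed field $K(y,v,z)$. Now $\sigma$ exchanges $p_1$ and
$p_2$, and sends $q_1\mapsto q_2\mapsto-q_1$. With $w=vy$ and $s=w-c/w$, the identity
in the proof of that lemma gives
\[
\sigma:\quad y\mapsto c/y,\qquad v\mapsto-1/v,\qquad w\mapsto-c/w,\qquad
z\mapsto s/z .
\]

Let $e=w+c/w$, which $\sigma$ negates, and write $z=m+ne$ with $m,n$ invariant. Then
$m^2-n^2(s^2+4c)=s$, so $K(w,z)^\sigma=K(s,m,n)=K(n,m+ns)$. If $-1$ or $c$ is a
square, a fractional linear function $\xi$ of $v$ or of $y$ is negated by $\sigma$.
Then $F=K(w,z)^\sigma(e\xi)$ is rational.

Suppose that neither $-1$ nor $c$ is a square. If $c=-d^2$ with $d\in K$, put
$x=(w-d)/(w+d)$ and $z'=(1+x)z$. Then $\sigma x=-x$ and $\sigma z'=2d(1+x^2)/z'$, so
$F=K(x,v,z')^\sigma\simeq R(-1,-2d,2d)$. By Lemma~\ref{R} this is rational exactly
when one of $\pm2d$ is a square, that is, when $c\in-4K^{\times4}$.

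If $-c$ is not a square either, pass to $K(d)$ with $d^2=-c$. There $-1$ is still a
nonsquare, and so are $\pm2d$, whose norm is $4c$. So $F$ is not retract rational,
even over $K(d)$.
\end{proof}

\section{The group (3,1,2,1)}\label{s3121}

Here $G$ is generated by $\sigma:x_i\mapsto a_i/x_i$ $(i=1,2,3)$. We write
$S(a_1,a_2,a_3)$ for the fixed field, and put $L=K(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$.

\begin{thm}[Saltman]\label{t3121}
$F=S(a_1,a_2,a_3)$ is rational if and only if $[L:K]\le4$.
\end{thm}

\begin{proof}
If $[L:K]\le4$, some nonempty product of distinct $a_i$ is a square. Taking the
corresponding product of the $x_i$ as first variable, we may assume $a_1=\alpha^2$.
Then $\xi=q_2(x_1-\alpha)/(x_1+\alpha)$ is invariant, and
$F=K(\xi)(x_2,x_3)^\sigma$ is rational by Lemma~\ref{two}.

Let $[L:K]=8$, and suppose that $F$ is retract rational. For each $i$, the element
$d=q_1^2$ equals $p_i^2-a_i$ up to the square of $q_i/q_1\in F$. If $\nu(d)$ is odd,
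then $\nu(p_i^2-a_i)$ is odd, hence positive, and so $a_i$ is a square in the residue
field. Lemma~\ref{norm} therefore gives $q_1^2=\gamma s^2N(f)$. With $h=q_1/s$ we
have
\begin{equation}\label{key}
\gamma N(f)=h^2,\qquad \sigma f=f,\qquad \sigma h=-h
\end{equation}
in $L(x_1,x_2,x_3)$. We show that this is impossible.

The group $\Gamma=\mathrm{Gal}(L/K)$ permutes simply transitively the eight fixed
points $P=(\pm\sqrt{a_1},\pm\sqrt{a_2},\pm\sqrt{a_3})$ of $\sigma$. Let $\ord_P$ be
the order of vanishing at $P$, extended to rational functions, and put
\[
m(g)=\sum_P\ord_Pg .
\]
Then $m$ is a $\Gamma$-invariant homomorphism $L(x_1,x_2,x_3)^\times\to\mathbb Z$. It
vanishes on the units of the factorial ring
$\mathcal O=L[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$. Since $\sigma$ acts by $-1$ on the
tangent space at $P$, comparison of the terms of lowest degree gives
\begin{equation}\label{sign}
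(-1)^{\ord_Pg}=u(P)\qquad\text{if }0\neq g\in\mathcal O,\ u\in\mathcal O^\times,\
\sigma g=ug .
\end{equation}
Writing $h$ with a $\sigma$-invariant denominator, we see that $\ord_Ph$ is odd. So
\eqref{key} gives
\[
m(f)=\ord_PN(f)=2\ord_Ph\equiv2\pmod4 .
\]

We now compute $m(f)$ by factoring $f$. Work up to units of $\mathcal O$, and call
the product of the one or two primes in a $\sigma$-orbit a \emph{block}. Distinct
blocks are coprime, $\Gamma$ permutes them, and $f$ is a product of integral powers
of blocks. A block $g$ satisfies $\sigma g=ug$, where $u$ is a constant times a
monomial. So $\tau\mapsto u(\tau P)/u(P)$ is a character of $\Gamma$, and
\eqref{sign} shows that
\begin{center}
\emph{a block has odd order at exactly $0$, $4$ or $8$ of the fixed points.}
\end{center}
In particular $m(g)$ is even. There are two kinds of blocks.
\begin{itemize}
\item Suppose that some $\tau\ne1$ in $\Gamma$ fixes $g$. Then $g$ has the same order
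at both points of each of the four pairs $\{P,\tau P\}$. This order is odd on $0$, $2$
or $4$ pairs. Hence $m(g)\equiv0\pmod4$.
\item Suppose that $g$ has eight distinct conjugates. The sum of their exponents in
$f$ is the exponent of $g$ in $N(f)$, which is even by \eqref{key}. They all have the
same even value of $m$, so together they contribute a multiple of $4$ to $m(f)$.
\end{itemize}
Thus $m(f)\equiv0\pmod4$, a contradiction.
\end{proof}

\section{The group (3,4,2,1)}\label{s3421}

Here $G\simeq C_4$ is generated by
$\sigma_1:(x_1,x_2,x_3)\mapsto(a/x_2,\,x_1,\,c/x_3)$.

\begin{thm}
$F$ is rational if and only if $[K(\sqrt a,\sqrt{-1},\sqrt c):K]\le4$.
\end{thm}

\begin{proof}
The elements
\begin{equation}\label{ys}
y_1=\frac{x_1x_2+a}{x_1+x_2},\qquad y_2=\frac{x_1x_2-a}{x_1-x_2}
\end{equation}
are fixed by $\sigma_1^2$. They generate $K(x_1,x_2)^{\sigma_1^2}$, because
$x_2=(y_1x_1-a)/(x_1-y_1)=(y_2x_1+a)/(x_1+y_2)$ gives a quadratic equation for $x_1$.
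Since $\sigma_1y_1=a/y_1$ and $\sigma_1y_2=-a/y_2$, we have $F\simeq S(a,-a,c)$, and
Theorem~\ref{t3121} applies.
\end{proof}

\section{The group (3,2,3,1)}

From now on each $\ep$ denotes a sign, and an automorphism is given by the images of
$x_1,x_2,x_3$. Here $G\simeq C_2^2$ is generated by
\[
\sigma_1=(\ep_1x_1,\ \ep_2x_2,\ c/x_3),\qquad \sigma_2=(a/x_1,\ b/x_2,\ \ep_3x_3).
\]
If $\ep_1\ne\ep_2$, we use $x_1x_2$ in place of the variable fixed by $\sigma_1$. Its
coefficient is $ab$, and both signs become $-1$. So the following covers all cases.

\begin{thm}\label{t3231}
If $\ep_3=1$ or $\ep_1=\ep_2=1$, then $F$ is rational. If $\ep_1=\ep_2=\ep_3=-1$, then
$F\simeq R(a,b,c)$.
\end{thm}

\begin{proof}
If $\ep_3=1$, the fixed field of $\sigma_2$ is $K(v,z,x_3)$, as in Lemma~\ref{two},
and $\sigma_1$ acts on $v,z$ by signs. Multiplying $v,z$ by $q_3$ where necessary, we
get invariants that generate $F$ together with $p_3$.

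If $\ep_1=\ep_2=1$, the fixed field of $\sigma_1$ is $K(x_1,x_2,p_3)$. One of $p_3$,
$p_3q_1$ is invariant, and Lemma~\ref{two} applies over the field it generates.

If all signs are $-1$, the fixed field of $\sigma_1$ is generated by $x=p_3$,
$y=x_1x_2$ and $z=x_2q_3$. These are sent by $\sigma_2$ to $-x$, $ab/y$ and
$(bc-bx^2)/z$. So $F\simeq R(ab,b,bc)\simeq R(a,b,c)$, by \eqref{Rmove}.
\end{proof}

\section{The group (3,3,1,1)}

Here $G\simeq C_2^2$ is generated by
\[
\sigma_1=(\ep_1x_1,\ b/x_2,\ c/x_3),\qquad \sigma_2=(a/x_1,\ \ep_2x_2,\ \ep_3c/x_3).
\]

\begin{thm}
Put $\ep=(\ep_1,\ep_2,\ep_3)$.
\begin{enumerate}
\item[(1)] If $\ep=(1,1,1)$, then $F\simeq R(a,b,c)$.
\item[(2)] If $\ep=(-1,-1,1)$, $(-1,1,-1)$ or $(1,-1,-1)$, then $F\simeq R(a,b,c)$,
$R(-a,b,c)$ or $R(a,-b,-c)$ respectively.
\item[(3)] If exactly one sign is $-1$, then $F$ is rational.
\item[(4)] Let $\ep=(-1,-1,-1)$.
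\begin{enumerate}
\item[(i)] If $a$, $b$ or $c$ lies in $\pm K^{\times2}$, then $F\simeq R(b,-1,c)$,
$R(a,-1,-c)$ or $R(a,-1,b)$ respectively.
\item[(ii)] If $ab$, $-ac$ or $bc$ is a square, then $F\simeq R(a,c,-ac)$,
$R(-a,b,ab)$ or $R(-b,a,ab)$ respectively.
\item[(iii)] In all other cases $F$ is not retract rational.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
In the variables $x_2,x_3,x_1$ and the generators $\sigma_2,\sigma_1\sigma_2$, the
action has the same form, with coefficients $(\ep_2b,\ep_3c,a)$ and signs
$(\ep_2,\ep_3,\ep_1)$. By this rotation and \eqref{Rmove}, one case of each assertion
suffices.

(1) We have $F=K(p_1,p_2,p_3,q_1q_2q_3)$, with the relation \eqref{Rdouble}.

(2) Let $\ep=(-1,-1,1)$. The invariants $m=r_1p_2$ and $n=r_2p_1$ satisfy
\[
p_1^2(m^2-b)=p_1^2p_2^2-bp_1^2-ap_2^2=p_2^2(n^2-a).
\]
So $K(m,n)$ contains $p_1^2/p_2^2$ and $q_1^2=m^2p_1^2/p_2^2$, hence $p_1^2$ and
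$p_2^2$. It follows that $F=K(m,n,p_3,z)$ with $z=q_3p_1/p_2$. The relation is
$z^2=(n^2-a)(p_3^2-c)/(m^2-b)$, which is \eqref{Rdouble} with $z_0=(m^2-b)z$.

(3) Let $\ep=(1,1,-1)$. Then $F=K(p_1,p_2,u,v)$ with $u=p_3/q_1$ and $v=q_3/q_2$.
Since $(up_1)^2-(vp_2)^2=c+au^2-bv^2$, we get $F=K(u,v,up_1+vp_2)$.

(4)(i) Let $c=\pm1$ and $y=(x_3-1)/(x_3+1)$. If $c=1$, then $\sigma_1y=-y$ and
$\sigma_2y=-1/y$, and Theorem~\ref{t3231} applies in the variables $x_1,y,x_2$. If
$c=-1$, the two generators exchange roles, and it applies in the variables
$x_2,y,x_1$. In both cases $F\simeq R(a,-1,b)$.

(ii) Let $b=c$ and $y=(x_2x_3+b)/(x_2+x_3)$. Then $\sigma_1y=y$ and
$\sigma_2y=-b/y$. Theorem~\ref{t3231}, in the variables $x_1,x_1y,x_2$, gives
$F\simeq R(a,-ab,b)\simeq R(-b,a,ab)$.

(iii) The field $F$ is generated by $t=p_1^2$ and
\[
u=\frac1{r_2p_1},\qquad v=\frac1{q_2q_1},\qquad u'=\frac1{r_3q_1},\qquad
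v'=\frac1{q_3p_1}.
\]
Since $q_1^2=t-a$, the last equation of \eqref{charts} gives
\[
tu^2-b(t-a)v^2=1,\qquad (t-a)u'^2-ctv'^2=1 .
\]
These conics have classes $(t,-b(t-a))$ and $(t-a,-ct)$. So
$U_0=\langle ab,-a\rangle$, $U_\infty=\langle b,c\rangle$ and
$U_a=\langle a,-ac\rangle$. All three have order $4$, and Lemma~\ref{conics} applies.
\end{proof}

\section{The group (3,4,3,1)}

Here $G\simeq C_4\times C_2$ is generated by $\sigma_1=(a/x_2,\,x_1,\,c/x_3)$ and
$\sigma_2=(\ep_1x_1,\,\ep_1x_2,\,\ep_2c/x_3)$.

\begin{thm}
If $\ep_1=1$ or $\ep_2=1$, then $F$ is rational. Otherwise $F\simeq R(a,-a,-c)$, which
is rational exactly when one of $-1,\pm a,\pm ac,-c$ is a square.
\end{thm}

\begin{proof}
The fixed field of $\sigma_1^2$ is $K(y_1,y_2,x_3)$, with $y_i$ as in \eqref{ys}. In
these variables $\sigma_2=(\ep_1y_1,\,\ep_1y_2,\,\ep_2c/x_3)$ and
$\sigma_1\sigma_2=(\ep_1a/y_1,\,-\ep_1a/y_2,\,\ep_2x_3)$. Apply Theorem~\ref{t3231}
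and Lemma~\ref{R}.
\end{proof}

\section{The group (3,4,4,1)}\label{s3441}

Here $G$ is dihedral of order $8$, generated by $\sigma_1=(a/x_2,\,x_1,\,\alpha x_3)$
and $\sigma_2=(\ep x_1,\,\ep a/x_2,\,c/x_3)$, where $\alpha\in K$ and $\alpha^4=1$.

\begin{thm}
If $\alpha=1$ or $-1\in K^{\times2}$, then $F$ is rational. Otherwise
$F\simeq R(-1,-\ep a,-c)$, which is rational exactly when one of
$\pm a,\pm c,\ep ac$ is a square.
\end{thm}

\begin{proof}
The group is also generated by $\sigma_1$ and
$\tau=\sigma_2\circ\sigma_1=(\ep x_2,\,\ep x_1,\,\alpha c/x_3)$. With $y_i$ as in
\eqref{ys}, let $(u,v)$ be $(y_1,y_2)$ if $\ep=1$, and $(y_2,y_1)$ if $\ep=-1$. Then
\[
\tau u=u,\qquad\tau v=-v,\qquad\sigma_1u=\ep a/u,\qquad\sigma_1v=-\ep a/v .
\]
If $\alpha=\pm1$, the fixed field of $\sigma_1^2$ is $K(uv,v,x_3)$. By
Theorem~\ref{t3231} in these variables, $F$ is rational for $\alpha=1$, and
$F\simeq R(-1,-\ep a,-c)$ for $\alpha=-1$. Lemma~\ref{R} finishes this case.

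Let $\alpha^2=-1$. The element $\delta=(x_1^2-a)(x_2^2-a)/(x_1^2-x_2^2)$ is negated
by $\sigma_1^2$, so the fixed field of $\sigma_1^2$ is $K(u,v,z)$ with $z=\delta x_3$.
From $\delta^2=(u^2-a)(v^2-a)$ we get $\sigma_1\delta=\pm a\delta/(uv)$ and
$\tau\delta=\pm\delta$. Hence
\[
\sigma_1z=\frac{\lambda z}{uv},\qquad\tau z=\frac{\mu(u^2-a)(v^2-a)}z
\qquad(\lambda,\mu\in K^\times).
\]
Write $z=m+nv$ with $m,n$ fixed by $\tau$. The relation
$m^2-n^2v^2=\mu(u^2-a)(v^2-a)$ is linear in $v^2$, so $K(u,v,z)^\tau=K(u,m,n)$. On
this field $\sigma_1$ acts as an involution. Comparing the $\tau$-invariant parts in
the formula for $\sigma_1z$ shows that $m'=\sigma_1m$ equals $\lambda n/u$. Therefore
$F$ is generated by $u+\ep a/u$, $m+m'$ and $(m-m')(u-\ep a/u)$.
\end{proof}

\section{The group (3,3,3,1)}\label{s3331}

Here $G\simeq C_2^3$ is generated by $\sigma_1,\sigma_2,\sigma_3$, where
$\sigma_ix_i=a_i/x_i$ and $\sigma_ix_j=\ep_{ij}x_j$ for $j\ne i$, with
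$(a_1,a_2,a_3)=(a,b,c)$. Call the signs \emph{exceptional} if
\begin{enumerate}
\item[(i)] $\ep_{ij}=\ep_{ji}=1$ for one pair $\{i,j\}$ and the other four signs are
$-1$, or
\item[(ii)] all six signs are $-1$.
\end{enumerate}

\begin{thm}\label{t3331}
If the signs are not exceptional, $F$ is rational. If they are exceptional, $F$ is
rational if and only if $[K(\sqrt a,\sqrt b,\sqrt c):K]\le4$.
\end{thm}

\begin{proof}
The second assertion follows from Theorem~\ref{t3121} and Lemma~\ref{exc} below. We
prove the first. Let $\chi_i$ and $\pi_i$ be the characters by which $G$ acts on
$r_i$ and $p_i$. The $\chi_i$ form the basis dual to the $\sigma_i$, while
$\pi_i(\sigma_i)=1$ and $\pi_i(\sigma_j)=\ep_{ji}$.

Suppose first that some $\pi_i$ is trivial, say $\pi_1$. Put $J_i=\{j:\ep_{ji}=-1\}$.
Then $F$ is generated by the $d_i=r_i^2$ and the $w_i=(p_i\prod_{j\in J_i}r_j)^{-1}$,
and \eqref{charts} reads
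\[
d_i+a_iw_i^2\prod_{j\in J_i}d_j=1 .
\]
As $J_1$ is empty, $d_1\in K(w_1)$. The other two equations are linear in $d_2,d_3$,
with determinant $1$ or $1-(1-d_2)(1-d_3)/(d_2d_3)$, which is nonzero. So
$F=K(w_1,w_2,w_3)$.

Now let all $\pi_i$ be nontrivial. The seven nontrivial characters of $G$ form the
Fano plane, and the characters $\chi_i,\pi_i,\chi_i\pi_i$ of $r_i,p_i,q_i$ form a
line $\ell_i$. Note that $\pi_i$ is the only point of $\ell_i$ that is trivial on
$\sigma_i$.

If the three lines are distinct and concurrent, the signs are exceptional. Indeed,
the common point is not $\chi_i\chi_j$, since that would force $\ell_i=\ell_j$. If it
is $\chi_1\chi_2\chi_3$, we are in case (ii). If it is $\chi_3$, say, then
$\pi_1=\pi_2=\chi_3$ and $\pi_3=\chi_1\chi_2$, which is case (i).

Otherwise each $\ell_i$ is a side of one common triangle. The three lines are not all
equal, because the $\chi_i$ are not collinear. So we can number the vertices in such
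a way that the $i$-th lies on $\ell_i$. Let the $j(i)$-th be the other vertex on
$\ell_i$. Whichever two points of $\ell_i$ these are, one of the equations
\eqref{charts} gives generators $\xi_i,\eta_i$ of $K(x_i)$ with these two characters,
in this order, such that
\[
\lambda_i\xi_i^2+\mu_i\eta_i^2=1\qquad(\lambda_i,\mu_i\in K^\times).
\]
Then $F$ is generated by the $X_i=\xi_i^2$ and the $w_i=\eta_i/\xi_{j(i)}$, and we
have the linear system
\[
\lambda_iX_i+\mu_iw_i^2X_{j(i)}=1\qquad(i=1,2,3).
\]
Its determinant is nonzero. To see this, multiply column $j$ by $X_j$. Row $i$ then
has $T_i=\lambda_iX_i$ on the diagonal and $1-T_i$ in column $j(i)$. So the
determinant becomes a polynomial in the algebraically independent $T_i$, with value
$1$ at $(1,1,1)$. Hence again $F=K(w_1,w_2,w_3)$.
\end{proof}

\section{The exceptional cases}\label{sexc}

\begin{lem}\label{exc}
In case (i), numbered so that $\ep_{12}=\ep_{21}=1$, we have $F\simeq S(ac,bc,c)$. In
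case (ii) we have $F\simeq S(a,b,c)$.
\end{lem}

\begin{proof}
Define invariants $t,v_2,v_3,z$ and constants $e_i$ by the table
\[
\begin{array}{c|cccc|c}
 & t & v_2 & v_3 & z & (e_1,e_2,e_3)\\ \hline
\text{(i)} & -cp_1^2 & p_2/p_1 & r_3/p_1 & c^2q_1q_2/p_3 & (ac,bc,c)\\
\text{(ii)} & q_1^2 & q_2/q_1 & q_3/q_1 & p_1p_2p_3 & (a,b,c)
\end{array}
\]
and put $v_1=1$. The elements $tv_i^2+e_i$ are $-cq_1^2,\,-cq_2^2,\,c^2/p_3^2$ in case
(i), and $p_1^2,\,p_2^2,\,p_3^2$ in case (ii). So in both cases
\begin{equation}\label{ell}
z^2=\prod_{i=1}^3(tv_i^2+e_i).
\end{equation}
Moreover $F=K(t,v_2,v_3,z)$, since we recover $K(x_1,x_2,x_3)$ by adjoining the square
roots $p_1,q_1,q_2$ in case (i), and $q_1,p_1,p_2$ in case (ii).

It remains to show that $S(e_1,e_2,e_3)$ is also the function field of \eqref{ell}.
Start afresh, with $p_i,q_i$ formed from the coefficients $e_i$, and put $v_i=q_i/q_1$
and $u_i=p_i/v_i$. Then $S(e_1,e_2,e_3)=K(v_2,v_3,u_1,u_2,u_3)$ and
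$u_i^2=q_1^2+e_i/v_i^2$. Put
\[
t=q_1^2+u_1u_2+u_1u_3+u_2u_3,\qquad z=v_2v_3(u_1+u_2)(u_1+u_3)(u_2+u_3).
\]
For $\{i,j,k\}=\{1,2,3\}$ we have
\[
t+e_i/v_i^2=(u_i+u_j)(u_i+u_k).
\]
Multiplying these three identities gives \eqref{ell}. Dividing $z$ by each of them
shows that the sums $u_j+u_k$, and hence the $u_i$, lie in $K(t,v_2,v_3,z)$. So this
field is $S(e_1,e_2,e_3)$, and $t,v_2,v_3$ are algebraically independent because its
transcendence degree is $3$.
\end{proof}

\end{document}
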